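\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\QCD}{\mathsf{QCD}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\paragraph}[1]{\medskip\noindent\emph{#1}.\quad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
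\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Non-branching MCP-spaces of non-constant dimension]{Non-branching $\MCP$-spaces\\ of Non-constant Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the measure contraction property does not imply constancy of the dimension, even for non-branching and infinitesimally Hilbertian spaces.
For every closed subset~$F$ of the three-sphere we construct a smooth sub-Riemannian structure satisfying~$\MCP(K,5)$ with~$K>0$, whose tangent cone is the Heisenberg group at every point of~$F$ and~$\R^3$ at every other point.
These spaces are limits of weighted Riemannian three-spheres satisfying the same condition.
The exponent is sharp among sub-Riemannian manifolds: in topological dimension~$n$, non-constant dimension is compatible with~$\MCP(K,N)$ for some~$K$ exactly when~$n\geq 3$ and~$N\geq n+2$.
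\end{abstract}

\maketitle

\section{Introduction}
In~\cite{ColNab12}, T.~H.~Colding and A.~Naber proved that the dimension of a Ricci limit space is almost everywhere constant, and E.~Bru\`e and D.~Semola~\cite{BruSem20} extended their theorem to all $\RCD(K,N)$ spaces.
The \emph{measure contraction property}~$\MCP(K,N)$ of S.~Ohta and K.-T.~Sturm~\cite{Oht07,Stu06} is a weaker curvature bound, which retains only the Laplacian comparison for distance functions.
In return, it covers sub-Riemannian spaces such as the Heisenberg group~$\Heis$, see~\cite{Jui09}.

In this note we ask whether the dimension of an $\MCP$ space is constant once the space is assumed to be \emph{non-branching} and \emph{infinitesimally Hilbertian}, as $\RCD(K,N)$ spaces are~\cite{Den25}.
Earlier work leaves this case open:
\begin{itemize}
\item Ketterer--Rajala~\cite{KetRaj15} found an $\MCP(0,3)$ space with a one-dimensional and a two-dimensional region, and Magnabosco~\cite{Mag22,Mag23} found such spaces satisfying the curvature-dimension condition~$\CD$. These examples are subsets of the $\ell^\infty$-plane, and they have neither of the two properties;
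\item no example of that type can be non-branching: an essentially non-branching $\MCP$ space with a point at which the only tangent is~$\R$ is one-dimensional, Schultz~\cite{Sch21};
\item an $\MCP(K,N)$ space with finite upper $N$-density is $N$-rectifiable, so that its dimension is constant, Li~\cite{Li26};
\item compact sub-Riemannian manifolds satisfy~$\MCP$ if they are real-analytic of step two, Badreddine--Rifford~\cite{BadRif20}, or fat, Barilari--Mondino--Rizzi~\cite{BarMonRiz22}. In both cases the dimension is constant off a negligible set.
\end{itemize}

We answer the question in the negative.
Let~$X,Y,Z$ be the standard left-invariant frame of the three-sphere, and let~$a\geq 0$ be a smooth function.
Our main result, Theorem~\ref{t:Main}, states that the sub-Riemannian structure generated by
\[
X,\qquad Y,\qquad aZ
\]
satisfies~$\MCP(K,5)$ for some~$K>0$ as soon as~$a$ is small in~$C^2$.
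The zero set~$F$ of~$a$ may be any closed set.
We further obtain:
\begin{itemize}
\item that these spaces are non-branching and infinitesimally Hilbertian, Proposition~\ref{p:NonBranching};
\item that the tangent cone is~$\Heis$ on~$F$ and~$\R^3$ off~$F$, the local dimension is~$4$ on~$F$ and~$3$ off~$F$, and the tangent module has dimension~$2$ on~$F$ and~$3$ off~$F$, Theorem~\ref{t:Dimension};
\item examples with~$\MCP(0,n+2)$ in each topological dimension~$n\geq 3$, all of them limits of weighted Riemannian manifolds satisfying the same condition, Corollary~\ref{c:Counter};
\item that among sub-Riemannian manifolds there is no example with~$n\leq 2$, and none with~$N<n+2$, Theorem~\ref{t:Sharp}.
\end{itemize}

For \emph{constant}~$a$, the measure contraction property with exponent~$5$ is known, see~\cite{Jui09,AgrLee14} for~$a=0$ and~\cite{Rif13,Lee16,BauGroKuwTha19} for~$a>0$.
As in Baudoin--Grong--Kuwada--Thalmaier~\cite{BauGroKuwTha19}, we estimate the second variation of the energy for Riemannian approximations and pass to the limit.
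In our case, however, $a$ has to vanish to infinite order at some points, and Rizzi--Zhang~\cite{RizZha26} have shown that degeneracies of infinite order can destroy every measure contraction property, even for ideal structures of step two.
What saves it here is the sign of~$a$.
Wherever~$a$ is positive, the Laplacian comparison with constant~$5$ holds with a definite gain.
Since~$a\geq 0$, the derivatives of~$a$ are controlled by~$\sqrt a$, and the gain absorbs the errors caused by the variation of~$a$ up to a term quadratic in the distance.

\section{Ohta's Measure Contraction Property}
All metric measure spaces~$(M,\sd,\sm)$ below are complete, separable and geodesic, and~$\sm$ is a Borel measure of full support, finite on bounded sets.
Geodesics are minimizing and parametrized on~$[0,1]$ with constant speed, and~$\ev_t(\gamma)\coloneqq\gamma(t)$.
The space is \emph{non-branching} if two geodesics that agree on~$[0,s]$ for some~$s>0$ are equal.
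It is \emph{infinitesimally Hilbertian} if its Cheeger energy~\cite{AmbGigSav14} is a quadratic form.

For~$K\in\R$ and~$N>1$ let~$\sn$ solve~$\sn''+\frac{K}{N-1}\sn=0$ with~$\sn(0)=0$ and~$\sn'(0)=1$, and set
\[
\varsigma^{(t)}_{K,N}(r)\coloneqq t\left(\frac{\sn(tr)}{\sn(r)}\right)^{N-1},\qquad t\in[0,1].
\]

\begin{defs}[Measure contraction property, {\cite[Dfn.~2.1]{Oht07}}]\label{d:MCP}
The space~$(M,\sd,\sm)$ satisfies~$\MCP(K,N)$ if the following holds for every~$o\in M$ and every Borel set~$A$ with~$0<\sm(A)<\infty$, contained in the open ball of center~$o$ and radius~$\pi\sqrt{(N-1)/K}$ if~$K>0$.
There is a probability measure~$\Pi$ on geodesics starting at~$o$ such that~$(\ev_1)_\sharp\Pi=\sm|_A/\sm(A)$ and
\[
(\ev_t)_\sharp\Big(\varsigma^{(t)}_{K,N}\big(\sd(o,\gamma(1))\big)\,\sm(A)\,\Pi(\diff\gamma)\Big)\leq\sm,\qquad t\in[0,1].
\]
\end{defs}

The condition becomes weaker as~$K$ decreases or~$N$ increases.
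We shall use its stability in the following form.

\begin{prop}[Stability, {\cite[\S6]{Oht07}}]\label{p:Stability}
Let~$(M,\sd_j,\sm)$ be compact $\MCP(K,N)$ spaces, and let~$\sd_j$ converge uniformly to a distance~$\sd$ inducing the same topology.
Then~$(M,\sd,\sm)$ satisfies~$\MCP(K,N)$.
\end{prop}

A \emph{weighted Riemannian manifold} is a Riemannian manifold with a smooth positive measure~$\sm$.
We write~$\Delta\coloneqq\operatorname{div}_\sm\nabla$ and~$u_o\coloneqq\frac12\sd(o,\cdot)^2$.
The next criterion is standard, cf.~\cite{BadRif20} and~\cite[\S2.3]{RizZha26}.

\begin{lem}\label{l:Criterion}
Let~$(M,\sd,\sm)$ be a closed weighted Riemannian manifold of diameter at most~$D$, with~$D<\pi\sqrt{(N-1)/K}$ if~$K>0$.
Assume that, for every~$o\in M$,
\[
\Delta u_o\leq 1+(N-1)\,\frac{r\,\sn'(r)}{\sn(r)},\qquad r\coloneqq\sd(o,\cdot),
\]
away from~$o$ and its cut locus.
Then~$(M,\sd,\sm)$ satisfies~$\MCP(K,N)$.
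\end{lem}
\begin{proof}
The cut locus is negligible.
For~$p$ outside it, let~$t\mapsto T_t(p)$ be the geodesic from~$o$ to~$p$.
For~$t\in(0,1]$ the map~$T_t$ is a diffeomorphism onto its image, and~$t\,\partial_tT_t=\nabla u_o\circ T_t$.
Its Jacobian~$J_t$ with respect to~$\sm$ thus satisfies~$t\,\partial_t\log J_t=\Delta u_o\circ T_t$.
Integrating the assumption from~$t$ to~$1$ gives~$J_t(p)\geq\varsigma^{(t)}_{K,N}(\sd(o,p))$.
Hence the image of~$\sm|_A/\sm(A)$ under~$p\mapsto T_\cdot(p)$ is as required in Definition~\ref{d:MCP}.
\end{proof}

\begin{cor}\label{c:Criterion}
Let~$(M,\sd,\sm)$ be a closed weighted Riemannian manifold of diameter at most~$D$, and let~$|\beta|D^2\leq 1$.
Assume that~$\Delta u_o\leq 5-\beta\,\sd(o,\cdot)^2$ away from~$o$ and its cut locus, for every~$o$.
Then the space satisfies~$\MCP(2\beta,5)$ if~$\beta\geq 0$, and~$\MCP(4\beta,5)$ if~$\beta<0$.
\end{cor}
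\begin{proof}
Apply Lemma~\ref{l:Criterion} with~$x\coloneqq r\sqrt{|K|}/2\leq 1$, using that~$x\cot x\geq 1-x^2/2$ and~$x\coth x\geq 1+x^2/4$ on~$(0,1]$.
\end{proof}

A \emph{sub-Riemannian manifold} is a connected smooth manifold~$M$ with a finite family of smooth bracket-generating vector fields~$X_1,\dotsc,X_m$ and a smooth positive measure~$\sm$.
The \emph{rank}~$\rk(p)\coloneqq\dim\operatorname{span}\{X_j(p)\}$ may depend on~$p$.
The distance is the infimum of~$\int_0^1|v|\diff t$ over curves with~$\dot\gamma=\sum_jv_jX_j(\gamma)$, and we assume it to be complete.
Among the controls~$v$ of a given curve, the one of least norm is called \emph{minimal}.

We recall the Pontryagin maximum principle, see~\cite[Ch.~3--4]{AgrBarBos20}.
Every geodesic, with minimal control~$v$, has a Lipschitz lift~$\lambda$ to~$T^*M$ solving the linear equation
\begin{equation}\label{eq:Adjoint}
\frac{\diff}{\diff t}\lambda(V)=\sum_jv_j\,\lambda\big([X_j,V]\big)\qquad\text{for every smooth vector field }V,
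\end{equation}
which is either \emph{normal}, i.e.~$\lambda(X_j)=v_j$ for all~$j$, or \emph{abnormal}, i.e.~$\lambda\neq 0$ and~$\lambda(X_j)=0$ for all~$j$.
Normal lifts are trajectories of the smooth Hamiltonian~$\frac12\sum_j\lambda(X_j)^2$.
The manifold is \emph{ideal} if no non-constant geodesic has an abnormal lift.

We measure dimension in two ways.
The \emph{local dimension} at~$p$ is
\[
\lim_{r\downarrow0}\frac{\log\sm(B_r(p))}{\log r},
\]
and the \emph{analytic dimension} is the almost everywhere defined local dimension of the tangent module~\cite{Gig18}.
On an $\RCD(K,N)$ space both are almost everywhere equal to one and the same integer~\cite{BruSem20}.

\begin{prop}\label{p:Sobolev}
On a compact sub-Riemannian manifold, smooth functions are dense in the metric Sobolev space~$W^{1,2}$, and the minimal weak upper gradient of~$f\in W^{1,2}$ is~$\big(\sum_j(X_jf)^2\big)^{1/2}$.
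In particular, the space is infinitesimally Hilbertian, and its analytic dimension is~$\rk$ almost everywhere.
\end{prop}
\begin{proof}
The first assertion follows from~\cite[\S11]{HajKos00} and~\cite[Thm.~6.2]{AmbGigSav14}; see~\cite[\S4]{DelSuz22} for this deduction, and~\cite{LeDLucPas23} for Hilbertianity with respect to arbitrary measures.
Consequently, $\diff f\mapsto(X_jf)_j$ identifies the cotangent module with the $L^2$-sections of~$p\mapsto\{(\lambda(X_j))_j:\lambda\in T_p^*M\}$, a family of vector spaces of dimension~$\rk(p)$.
\end{proof}

\section{The measure contraction property on spaces of mixed rank}\label{s:Main}
Let~$\kappa\in\{0,1\}$.
If~$\kappa=1$, let~$M$ be the three-sphere~$\mathrm{SU}(2)$.
If~$\kappa=0$, let~$M=\Gamma\backslash\Heis$ be the quotient of the Heisenberg group by a lattice.
In both cases~$M$ is compact and carries a frame of left-invariant vector fields with
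\begin{equation}\label{eq:Brackets}
[X,Y]=Z,\qquad[Z,X]=\kappa Y,\qquad[Z,Y]=-\kappa X.
\end{equation}
We let~$\sm$ be the volume of the metric making~$X,Y,Z$ orthonormal.
All left-invariant vector fields are $\sm$-divergence-free, and the flow of such a field~$V$ is~$p\mapsto p\exp(sV)$.
By a \emph{unit field} we mean a combination of~$X,Y,Z$ with a constant unit vector of coefficients.

\begin{defs}\label{d:Admissible}
Let~$\delta\in(0,1]$.
A smooth function~$a\colon M\to[0,1]$ is \emph{$\delta$-admissible} if~$|VWa|\leq\delta$ for all unit fields~$V,W$.
We denote by~$\sd_a$ the sub-Riemannian distance generated by~$X,Y,aZ$.
\end{defs}

We have~$\sd_1\leq\sd_a\leq\sd_0$, so all these distances are bounded by the diameter~$D$ of~$\sd_0$.
By the ball-box theorem, $\sd_0\leq C\sqrt{\sd_1}$.
Here and below, $C$ and~$c$ are positive constants depending only on~$M$, and~$O(x)$ stands for a quantity bounded in modulus by~$Cx$.
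The phrase `for small~$\delta$' means for all~$\delta$ below a positive constant depending only on~$M$.

The first inequality in the next lemma is Glaeser's~\cite{Gla63}.

\begin{lem}\label{l:Glaeser}
Let~$a$ be $\delta$-admissible, and set~$b\coloneqq a^2$.
Then, for all unit fields~$V,W$,
\[
|Va|\leq\sqrt{2\delta a},\qquad|Vb|\leq3\sqrt\delta\,a^{3/2},\qquad|VWb|\leq6\delta a.
\]
In particular, $\sqrt a$ is $\sqrt{\delta/2}$-Lipschitz with respect to~$\sd_1$.
\end{lem}
\begin{proof}
For every~$s\in\R$ we have~$0\leq a(p\exp(sV))\leq a(p)+s\,Va(p)+\delta s^2/2$.
Minimizing over~$s$ gives the first inequality, and the other assertions follow from it by the chain rule.
\end{proof}

Until the end of the proof of Proposition~\ref{p:Laplacian}, we assume that~$a$ is $\delta$-admissible and \emph{strictly positive}.
Then~$(M,\sd_a,\sm)$ is a weighted Riemannian manifold, and
\begin{equation}\label{eq:Laplacian}
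\Delta=X^2+Y^2+b\,Z^2+(Zb)\,Z.
\end{equation}

We identify~$x+iy\in\C$ with~$xX+yY$, and we write
\[
\langle\xi,\xi'\rangle\coloneqq\re(\bar\xi\xi'),\qquad\xi\wedge\xi'\coloneqq\im(\bar\xi\xi')=\langle i\xi,\xi'\rangle,\qquad\nabla_{\!h}b\coloneqq Xb+i\,Yb.
\]
Then~\eqref{eq:Brackets} reads~$[\xi,\xi']=(\xi\wedge\xi')Z$ and~$[Z,\xi]=i\kappa\xi$.

Fix a geodesic~$\gamma$ from~$o$ to~$p$, of length~$L>0$, and write
\[
\dot\gamma=w+\sigma Z,\qquad w(t)\in\C,\qquad\theta\coloneqq\sigma/b.
\]
Functions on~$M$ are evaluated along~$\gamma$ unless stated otherwise.
Thus
\begin{equation}\label{eq:Speed}
|w|^2+b\,\theta^2=L^2,\qquad|w|^2+\sigma^2\leq L^2.
\end{equation}
For~$\xi\colon[0,1]\to\C$ we set~$\xi^\circ\coloneqq\dot\xi+i\kappa\sigma\xi$.
Let~$e\colon[0,1]\to\C$ be a solution of~$e^\circ=i\theta e$ with~$|e|=1$.
Its value at one time may be prescribed freely.

Given a smooth~$\chi\colon[0,1]\to\C$ with~$\chi(0)=0$, and a constant~$\mu\in\R$, set~$\xi\coloneqq\chi e$ and let~$z$ solve
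\begin{equation}\label{eq:z}
\dot z=\theta\,(Zb)\,z-\langle iw-\theta\,\nabla_{\!h}b,\xi\rangle+\mu b,\qquad z(0)=0.
\end{equation}
Note that~$z$ depends $\R$-linearly on~$(\chi,\mu)$.
We consider the variation
\begin{equation}\label{eq:Variation}
\gamma_s(t)\coloneqq\gamma(t)\exp\big(s\xi(t)\big)\exp\big(sz(t)Z\big),
\end{equation}
and we denote by~$E(s)$ the energy of~$\gamma_s$, normalized so that~$E(0)=L^2/2$.

\begin{lem}[First and second variation]\label{l:Variation}
The geodesic~$\gamma$ satisfies
\begin{equation}\label{eq:Geodesic}
w^\circ=i\theta w-\tfrac12\theta^2\,\nabla_{\!h}b,\qquad\dot\theta=-\tfrac12\theta^2\,Zb.
\end{equation}
If~$p$ is not in the cut locus of~$o$, then~$Zu_o(p)=\theta(1)$.
Furthermore, $E''(0)$ equals
\begin{equation}\label{eq:Q}
Q(\chi,\mu)\coloneqq\int_0^1\Big(|\dot\chi|^2+\theta\,\chi\wedge\dot\chi-\kappa\,(w\wedge\xi)^2+\mu^2b-\tfrac12\theta^2\,b_2\Big)\diff t,
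\end{equation}
where~$b_2\coloneqq\xi\xi b+2z\,\xi Zb+z^2\,ZZb$, and~$\xi(t)$ acts as a left-invariant vector field for each fixed~$t$.
\end{lem}
\begin{proof}
At first, let~$\xi$ and~$z$ in~\eqref{eq:Variation} be arbitrary smooth functions vanishing at~$0$.
Set~$\Omega\coloneqq w+\sigma Z$.
In the left-invariant frame, the velocity of~$\gamma\exp(s\xi)$ is
\[
\Ad_{\exp(-s\xi)}\Omega+s\dot\xi-\tfrac{s^2}2[\xi,\dot\xi]+o(s^2)=\Omega+s\Lambda+\tfrac{s^2}2[\Lambda,\xi]+o(s^2),
\]
where
\[
\Lambda\coloneqq\dot\xi+[\Omega,\xi]=\xi^\circ+(w\wedge\xi)Z,\qquad[\Lambda,\xi]=i\kappa(w\wedge\xi)\,\xi+(\xi^\circ\wedge\xi)Z.
\]
Right multiplication by~$\exp(szZ)$ rotates the $\C$-component of the velocity and adds~$s\dot z$ to the $Z$-component.
Writing~$\dot\gamma_s=w_s+\sigma_sZ$, we thus have, up to~$o(s^2)$,
\begin{align*}
\tfrac12|w_s|^2&=\tfrac12|w|^2+s\langle w,\xi^\circ\rangle+\tfrac{s^2}2\big(|\xi^\circ|^2-\kappa(w\wedge\xi)^2\big),\\
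\sigma_s&=\sigma+s\,\sigma_1+\tfrac{s^2}2\,\xi^\circ\wedge\xi,&\sigma_1&\coloneqq\dot z+w\wedge\xi,\\
b(\gamma_s)&=b+s\,b_1+\tfrac{s^2}2\,b_2,&b_1&\coloneqq\xi b+z\,Zb.
\end{align*}
Since~$E(s)=\frac12\int_0^1\big(|w_s|^2+\sigma_s^2/b(\gamma_s)\big)\diff t$, it follows that
\begin{align*}
E'(0)&=\int_0^1\Big(\langle w,\xi^\circ\rangle+\theta\sigma_1-\tfrac12\theta^2b_1\Big)\diff t,\\
E''(0)&=\int_0^1\Big(|\xi^\circ|^2-\kappa(w\wedge\xi)^2+\theta\,\xi^\circ\wedge\xi-\tfrac12\theta^2b_2+\frac{(\sigma_1-\theta b_1)^2}{b}\Big)\diff t.
\end{align*}
The first variation vanishes whenever~$\xi(1)=0$ and~$z(1)=0$, and integration by parts gives~\eqref{eq:Geodesic}.
The choice~$\xi=0$, $z(1)=1$ then gives~$Zu_o(p)=\theta(1)$.

Now let~$\xi=\chi e$, and let~$z$ solve~\eqref{eq:z}, which says exactly that~$\sigma_1-\theta b_1=\mu b$.
Since~$\xi^\circ=(\dot\chi+i\theta\chi)e$, we have
\begin{align*}
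|\xi^\circ|^2+\theta\,\xi^\circ\wedge\xi&=\big(|\dot\chi|^2+2\theta\,\chi\wedge\dot\chi+\theta^2|\chi|^2\big)+\theta\big(\dot\chi\wedge\chi-\theta|\chi|^2\big)\\
&=|\dot\chi|^2+\theta\,\chi\wedge\dot\chi,
\end{align*}
and~\eqref{eq:Q} follows.
\end{proof}

\begin{lem}\label{l:Theta}
For small~$\delta$ we have~$|\theta|\leq7$ on~$[0,1]$.
\end{lem}
\begin{proof}
By~\eqref{eq:Speed} we have~$a|\theta|\leq D$.
Lemma~\ref{l:Glaeser} then gives, for unit fields~$V,W$,
\begin{equation}\label{eq:Crude}
|\theta\,Vb|\leq3D\sqrt\delta,\qquad\theta^2\,|VWb|\leq6D\delta\,|\theta|.
\end{equation}
The second equation in~\eqref{eq:Geodesic} therefore shows that~$\theta(t)=\theta(0)\big(1+O(\sqrt\delta)\big)$.
We may assume~$\theta(0)\neq0$, and we let~$\iota\in\{\pm1\}$ be its sign.

Take~$\mu=0$ and~$\chi(t)=\zeta\,\big(\exp(-2\pi i\iota t)-1\big)$.
As~$z(1)$ is an $\R$-linear function of~$\zeta\in\C$, we can choose~$\zeta$ with~$|\zeta|=1$ and~$z(1)=0$.
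The variation then fixes both endpoints, so that~$Q(\chi,0)\geq0$ by minimality of~$\gamma$.
On the other hand,
\[
|\dot\chi|^2=4\pi^2,\qquad\chi\wedge\dot\chi=-2\pi\iota\,(1-\cos2\pi t).
\]
By~\eqref{eq:z} and~\eqref{eq:Crude} we have~$|z|\leq C$, and hence~$\theta^2|b_2|\leq C\delta\,|\theta(0)|$.
Therefore
\[
0\leq Q(\chi,0)\leq4\pi^2-2\pi\,|\theta(0)|\,\big(1-C\sqrt\delta\big).
\]
Since~$2\pi<7$, the assertion follows for small~$\delta$.
\end{proof}

The following is the key estimate.
Its constants do not depend on a lower bound for~$a$.

\begin{prop}[Laplacian comparison]\label{p:Laplacian}
For small~$\delta$, every strictly positive $\delta$-admissible~$a$, and every~$o\in M$, we have, away from~$o$ and its cut locus,
\[
\Delta u_o\leq\begin{cases}5-c\,\sd_a(o,\cdot)^2&\text{if }\kappa=1,\\ 5+C\delta^2\,\sd_a(o,\cdot)^2&\text{if }\kappa=0.\end{cases}
\]
\end{prop}
\begin{proof}
Let~$p\neq o$ lie outside the cut locus, and let~$\gamma$ be as above.

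\paragraph{Choice of scales}
Set~$B\coloneqq\int_0^1b\diff t$, and choose~$t_0$ with~$b(\gamma(t_0))=B$.
Set~$\ell\coloneqq|w(t_0)|$, and choose~$e$ so that~$w(t_0)=\ell\,e(t_0)$.
Define
\[
R\coloneqq\sqrt{\ell^2+12B},\qquad\alpha\coloneqq\frac\ell R,\qquad\rho\coloneqq\frac{\sqrt B}R,\qquad\tau\coloneqq\delta R,\qquad\eps\coloneqq\tau^{1/2}(\rho+\tau)^{3/2}.
\]
By~\eqref{eq:Speed} at~$t_0$ and Lemma~\ref{l:Theta},
\begin{equation}\label{eq:Scales}
\alpha^2+12\rho^2=1,\qquad\ell^2\leq L^2\leq5R^2,\qquad R\leq C,\qquad\eps\leq C\sqrt\delta.
\end{equation}

\paragraph{Oscillation of the coefficients}
By Lemma~\ref{l:Glaeser} and~\eqref{eq:Speed}, along~$\gamma$ we have $\sqrt a\leq B^{1/4}+L\sqrt{\delta/2}$.
Hence
\begin{equation}\label{eq:aBound}
a\leq2\sqrt B+\delta L^2\leq5R\,(\rho+\tau).
\end{equation}
Inserting this into Lemma~\ref{l:Glaeser}, we obtain for all unit fields~$V,W$, along~$\gamma$,
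\begin{equation}\label{eq:Fine}
Vb=O(R\eps),\qquad VWb=O\big(\tau(\rho+\tau)\big)=O(\eps).
\end{equation}
By~\eqref{eq:Geodesic}, the derivative of~$w/e$ is~$-\frac12\theta^2\,\nabla_{\!h}b/e$.
Integrating from~$t_0$, and doing the same for~$b$, we find
\begin{equation}\label{eq:Frozen}
w=\big(\ell+O(R\eps)\big)e,\qquad b(p)=B+O(R^2\eps).
\end{equation}

\paragraph{Definition of the test fields}
Let~$h(t)\coloneqq6t(1-t)$, so that
\[
\int_0^1h\diff t=1,\qquad\int_0^1\dot h\diff t=0,\qquad\int_0^1\dot h^2\diff t=12.
\]
For~$\zeta\in\C$ and~$k\in\R$ we take
\[
\chi(t)\coloneqq\zeta t-i\alpha k\,h(t),\qquad\mu\coloneqq12k/R.
\]
Then~$\chi(1)=\zeta$, and by the first identity in~\eqref{eq:Scales},
\begin{equation}\label{eq:Cost}
\int_0^1\big(|\dot\chi|^2+\mu^2b\big)\diff t=|\zeta|^2+12\alpha^2k^2+144\rho^2k^2=|\zeta|^2+12k^2.
\end{equation}
The integrating factor~$\varphi(t)\coloneqq\exp\int_t^1\theta\,Zb$ of~\eqref{eq:z} is~$1+O(\eps)$.
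By~\eqref{eq:Fine} and~\eqref{eq:Frozen},
\begin{align*}
\frac{z(1)}R&=\frac1R\int_0^1\varphi\,\big(\mu b-\langle iw-\theta\,\nabla_{\!h}b,\xi\rangle\big)\diff t\\
&=12\rho^2k-\alpha\int_0^1\im\chi\diff t+O\big(\eps(|\zeta|+|k|)\big)\\
&=k-\tfrac\alpha2\im\zeta+O\big(\eps(|\zeta|+|k|)\big).
\end{align*}
The left-hand side is $\R$-linear in~$(\zeta,k)$, and for small~$\delta$ its coefficient of~$k$ is at least~$1/2$.
Thus, given~$|\zeta|\leq1$ and a real number~$z_*=O(1)$, there is a unique~$k$ with~$z(1)=Rz_*$, and
\begin{equation}\label{eq:k}
k=z_*+\tfrac\alpha2\im\zeta+O(\eps).
\end{equation}
For this~$k$, both~$\xi$ and~$z$ are~$O(1)$, so that~$\theta^2b_2=O(\eps)$ by~\eqref{eq:Fine}.

\paragraph{The three directions}
We have~$u_o(\gamma_s(1))\leq E(s)$, with equality at~$s=0$.
Therefore the second derivative of~$s\mapsto u_o(\gamma_s(1))$ at~$0$ is at most~$Q(\chi,\mu)$.
We use this three times, together with~\eqref{eq:Q}, \eqref{eq:Cost} and~\eqref{eq:k}.
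Let~$V_1\coloneqq e(1)$ and~$V_2\coloneqq ie(1)$, regarded as left-invariant vector fields.

\begin{enumerate}[$(a)$]
\item Let~$\zeta=1$ and~$z_*=0$.
Then~$\gamma_s(1)=p\exp(sV_1)$ and~$k=O(\eps)$, whence also~$\chi\wedge\dot\chi=O(\eps)$.
Thus
\[
V_1^2u_o(p)\leq1+C\eps.
\]

\item Let~$\zeta=i$ and~$z_*=0$.
Then~$\gamma_s(1)=p\exp(sV_2)$ and~$k=\alpha/2+O(\eps)$.
Since~$\chi$ is purely imaginary, $\chi\wedge\dot\chi=0$.
By~\eqref{eq:Frozen} we have~$w\wedge\xi=\ell\,(t-\alpha kh)+O(R\eps)$.
Moreover, $\int_0^1(t-xh)^2\diff t=\frac13-x+\frac65x^2\geq\frac18$ for every~$x\in\R$.
Thus
\[
V_2^2u_o(p)\leq1+3\alpha^2-\kappa\ell^2/8+C\eps.
\]

\item Let~$\zeta=0$ and~$z_*=a(p)/R$, which is~$O(1)$ by~\eqref{eq:aBound}.
Then~$\gamma_s(1)=p\exp(s\,a(p)Z)$, and~$k^2=\rho^2+O(\eps)$ by~\eqref{eq:Frozen}.
Again~$\chi\wedge\dot\chi=0$.
Thus
\[
b(p)\,Z^2u_o(p)\leq12\rho^2+C\eps.
\]
\end{enumerate}

We have~$V_1^2+V_2^2=X^2+Y^2$.
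The last term in~\eqref{eq:Laplacian} contributes~$\theta(1)\,Zb(p)=O(\eps)$.
Summing, and using that~$3\alpha^2=3-36\rho^2$, we arrive at
\begin{equation}\label{eq:Gain}
\Delta u_o(p)\leq5-24\rho^2-\kappa\ell^2/8+C\eps.
\end{equation}

\paragraph{Absorption of the error}
By Young's inequality with exponents~$4$ and~$4/3$, the last term in~\eqref{eq:Gain} is at most~$\rho^2+C\tau^2$, for a larger~$C$.
Since~$R$ is bounded,
\begin{equation}\label{eq:R}
R^2=\ell^2+12\rho^2R^2\leq\ell^2+C\rho^2,
\end{equation}
and so~$\tau^2\leq\delta^2(\ell^2+C\rho^2)$.
For small~$\delta$ we conclude that
\[
\Delta u_o(p)\leq5-22\rho^2+\big(C\delta^2-\kappa/8\big)\,\ell^2.
\]
If~$\kappa=0$, the assertion follows from~$\ell\leq L$.
If~$\kappa=1$ and~$\delta$ is small, the right-hand side is at most~$5-(\rho^2+\ell^2)/16$, and~$L^2\leq C(\rho^2+\ell^2)$ by~\eqref{eq:Scales} and~\eqref{eq:R}.
\end{proof}

We now allow~$a$ to vanish.

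\begin{thm}\label{t:Main}
There are constants~$\delta_0,K_0,C_0>0$, depending only on~$M$, with the following property.
If~$a$ is $\delta$-admissible with~$\delta\leq\delta_0$, then~$(M,\sd_a,\sm)$ satisfies
\[
\MCP(K_0,5)\quad\text{if }\kappa=1,\qquad\qquad\MCP(-C_0\delta^2,5)\quad\text{if }\kappa=0.
\]
Furthermore, $\sd_a$ is the uniform limit of Riemannian distances which satisfy the same condition with respect to~$\sm$.
\end{thm}
\begin{proof}
For~$\eta\in(0,1)$ the function~$a_\eta\coloneqq a+\eta(1-a)$ is $\delta$-admissible and strictly positive.
We may decrease~$c$ in Proposition~\ref{p:Laplacian} so that~$cD^2\leq1$, and choose~$\delta_0$ so that~$C\delta_0^2D^2\leq1$.
By Corollary~\ref{c:Criterion}, the spaces~$(M,\sd_{a_\eta},\sm)$ satisfy the asserted condition with~$K_0\coloneqq2c$ and~$C_0\coloneqq4C$.

By Proposition~\ref{p:Stability}, it remains to show that~$\sd_{a_\eta}\to\sd_a$ uniformly as~$\eta\downarrow0$.
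Since~$a_\eta\geq a$, we have~$\sd_{a_\eta}\leq\sd_a$.
Conversely, let~$v$ be the control of a $\sd_{a_\eta}$-geodesic from~$x$ to~$y$, so that~$|v|\leq D$.
The curve from~$x$ with the same control for the family~$X,Y,aZ$ ends at a point~$y'$, and~$\sd_1(y,y')\leq C\eta$ by Gr\"onwall's lemma.
Hence
\[
\sd_a(x,y)\leq\sd_{a_\eta}(x,y)+\sd_0(y,y')\leq\sd_{a_\eta}(x,y)+C\sqrt\eta.\qedhere
\]
\end{proof}

Every closed subset of~$M$ is the zero set of a smooth non-negative function, and a small multiple of that function is $\delta_0$-admissible.
This gives the following.

\begin{cor}\label{c:AnySet}
For every closed set~$F\subset S^3$ there is a smooth function~$a\geq0$ with~$\{a=0\}=F$ such that~$(S^3,\sd_a,\sm)$ satisfies~$\MCP(K_0,5)$.
\end{cor}

\section{Properties of spaces of mixed rank}
In this section we determine the local structure of the spaces~$(M,\sd_a,\sm)$ and derive the counterexamples.
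We let~$a$ be $\delta$-admissible, and we set~$F\coloneqq\{a=0\}$.

The passage from the absence of abnormal lifts to non-branching in the next proof is well known, cf.~\cite{MieRiz20}.

\begin{prop}\label{p:NonBranching}
The space~$(M,\sd_a,\sm)$ is ideal, non-branching, and infinitesimally Hilbertian.
\end{prop}
\begin{proof}
Let~$\lambda$ be an abnormal lift of a geodesic~$\gamma$ with control~$v$.
Since~$\lambda\neq0$ annihilates~$X$ and~$Y$, we have~$\lambda(Z)\neq0$.
Since it also annihilates~$aZ$, the curve~$\gamma$ lies in~$F$, where~$a$ and~$\diff a$ both vanish.
Then~\eqref{eq:Adjoint} with~$V=X$ and~$V=Y$ reads
\[
0=-v_2\,\lambda(Z),\qquad0=v_1\,\lambda(Z).
\]
Thus~$\dot\gamma=v_3\,aZ=0$, and the structure is ideal.

Let two geodesics agree on~$[0,s]$.
They have the same speed, which we may assume to be positive.
Both have normal lifts, and they have the same minimal control on~$[0,s]$.
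On that interval, the difference of the two lifts solves~\eqref{eq:Adjoint} and annihilates~$X,Y,aZ$.
As it cannot be abnormal, it vanishes.
The two lifts are then the same trajectory of a smooth Hamiltonian system, and the geodesics coincide.

The last assertion is contained in Proposition~\ref{p:Sobolev}.
\end{proof}

We write~$\mathcal H^s$ for the Hausdorff measures of~$\sd_a$, and we endow~$\Heis$ with its Carnot--Carath\'eodory distance and its Haar measure.

\begin{thm}[Dimension]\label{t:Dimension}
The following holds for~$(M,\sd_a,\sm)$.
\begin{enumerate}[$(a)$]
\item\label{i:Off} At every point of~$M\setminus F$, the unique tangent cone is~$\R^3$ and the local dimension is~$3$.
On this set, $\sm=a\,\mathcal H^3$ and the analytic dimension is~$3$.
\item\label{i:On} At every point of~$F$, the unique tangent cone is~$\Heis$ and the local dimension is~$4$.
On this set, $c\,\mathcal H^4\leq\sm\leq C\,\mathcal H^4$ and the analytic dimension is~$2$.
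\end{enumerate}
\end{thm}
\begin{proof}
The analytic dimension is given by Proposition~\ref{p:Sobolev}.
On the open set~$M\setminus F$ the structure is Riemannian with volume~$\sm/a$, which proves~\ref{i:Off}.

To prove~\ref{i:On}, let~$p\in F$ and~$r\leq1$, and let~$x,y$ lie in the $\sd_a$-ball~$B_r(p)$.
A geodesic from~$x$ to~$y$ has a control~$v$ with~$|v|\leq2r$, and it stays in~$B_{2r}(p)$.
There~$a\leq2r^2$, by Lemma~\ref{l:Glaeser}.
By Gr\"onwall's lemma, the curve from~$x$ with control~$(v_1,v_2,0)$ ends at a point~$y'$ with~$\sd_1(y,y')\leq Cr^3$, and hence with~$\sd_0(y,y')\leq Cr^{3/2}$.
Therefore
\begin{equation}\label{eq:Comparison}
\sd_a\leq\sd_0\leq\sd_a+Cr^{3/2}\qquad\text{on }B_r(p)\times B_r(p).
\end{equation}
It follows that~$(M,\sd_a,\sm)$ and~$(M,\sd_0,\sm)$ have the same tangent cones at~$p$.
The latter space is a three-dimensional contact manifold, so its only tangent cone is~$\Heis$, and its balls of radius~$r\leq1$ have measure comparable to~$r^4$, see~\cite{Bel96}.
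By~\eqref{eq:Comparison},
\[
c\,r^4\leq\sm\big(B_r(p)\big)\leq C\,r^4,\qquad p\in F,\quad r\leq1.
\]
This gives the local dimension and, by the usual covering argument, the comparison with~$\mathcal H^4$.
\end{proof}

\begin{cor}[Failure of constancy of the dimension]\label{c:Counter}
For every~$n\geq3$ there is a compact sub-Riemannian manifold of topological dimension~$n$ with the following properties.
\begin{enumerate}[$(a)$]
\item It is non-branching, infinitesimally Hilbertian, and satisfies~$\MCP(0,n+2)$.
\item It is a measured Gromov--Hausdorff limit of closed weighted Riemannian $n$-manifolds satisfying~$\MCP(0,n+2)$.
\item It has local dimension~$n$ and analytic dimension~$n$ on one non-empty open set, and local dimension~$n+1$ and analytic dimension~$n-1$ on another.
\end{enumerate}
\end{cor}
\begin{proof}
Let~$F\subsetneq S^3$ be closed with non-empty interior, and let~$a$ be $\delta_0$-admissible with zero set~$F$.
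For~$n=3$ the assertions are contained in Theorem~\ref{t:Main}, Proposition~\ref{p:NonBranching} and Theorem~\ref{t:Dimension}.

For~$n>3$, take the product of~$(S^3,\sd_a,\sm)$ with a flat torus of dimension~$n-3$.
The squared distances of the factors add up.
Hence the products of~$(S^3,\sd_{a_\eta},\sm)$ with the torus satisfy~$\Delta u_o\leq5+(n-3)$ off the cut locus, by Proposition~\ref{p:Laplacian}.
Lemma~\ref{l:Criterion} and Proposition~\ref{p:Stability} give~$\MCP(0,n+2)$ for them and for their limit.
Geodesics of a product are pairs of geodesics, so the product is non-branching.
Local dimensions add up, and Proposition~\ref{p:Sobolev} gives the remaining assertions.
\end{proof}

On Ricci limit spaces and on $\RCD(K,N)$ spaces, tangent cones taken along the same sequence of scales vary H\"older continuously in the interior of a geodesic~\cite{ColNab12,Den25}.
This fails as well.

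\begin{cor}[Tangent cones along geodesics]\label{c:Jump}
There is a compact, non-branching, infinitesimally Hilbertian $\MCP(0,5)$ space with unique tangent cones, and a geodesic in it along whose interior the tangent cone is discontinuous in the pointed Gromov--Hausdorff topology.
\end{cor}
\begin{proof}
In the three-dimensional space of Corollary~\ref{c:Counter}, join an interior point of~$F$ to a point outside~$F$.
On~$(0,1)$ the tangent cone takes exactly the two values~$\Heis$ and~$\R^3$.
\end{proof}

\begin{rem}
The set~$F$ may also be nowhere dense and of almost full measure.
In that case the space is a smooth Riemannian manifold on a dense open set, while most of its measure sits on points with tangent cone~$\Heis$.
If instead~$\kappa=0$ and~$F$ is a proper subset with non-empty interior, then the space contains both a Riemannian open set and an isometric copy of a ball of~$\Heis$.
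\end{rem}

\begin{rem}[On the quasi curvature-dimension condition]
By~\cite{BarRiz19} and~\cite[Prop.~2.4]{Mil21}, an ideal $n$-dimensional sub-Riemannian manifold with~$\MCP(0,N)$ satisfies Milman's condition~$\QCD(2^{N-n},0,N)$.
The dimension of an infinitesimally Hilbertian $\QCD(4,0,5)$ space therefore need not be constant either.
\end{rem}

Finally, we show that the parameters in Corollary~\ref{c:Counter} cannot be improved.
Part~\ref{i:Sharp:1} below is a form of the lower bound on~$N$ by the geodesic dimension, due to Agrachev--Barilari--Rizzi~\cite{AgrBarRiz18} and Rizzi~\cite{Riz16}.
We include a short proof, since we need it at points where the rank is not locally constant.

\begin{thm}[Sharpness]\label{t:Sharp}
Let~$(M,\sd,\sm)$ be any sub-Riemannian manifold of topological dimension~$n$ satisfying~$\MCP(K,N)$.
\begin{enumerate}[$(a)$]
\item\label{i:Sharp:1} We have~$N\geq3n-2\rk(p)$ for every~$p\in M$.
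\item\label{i:Sharp:2} If~$n\leq2$ or~$N<n+2$, then~$M$ is Riemannian on an open set of full measure.
In particular, its local and analytic dimensions equal~$n$ almost everywhere.
\end{enumerate}
\end{thm}
\begin{proof}
\ref{i:Sharp:1} Let~$r\coloneqq\rk(p)$.
After a constant orthogonal change of the generating family, $X_1(p),\dotsc,X_r(p)$ are independent and~$X_j(p)=0$ for~$j>r$.
The integral curves from~$p$ of the constant combinations of~$X_1,\dotsc,X_r$ sweep out, near~$p$, an $r$-dimensional submanifold~$S$.
Choose coordinates~$(x,y)\in\R^r\times\R^{n-r}$ centered at~$p$ in which~$S=\{y=0\}$.

By Agrachev's theorem on smooth points, see~\cite[Thm.~11.8]{AgrBarBos20}, there is a dense open set of points~$q$ joined to~$p$ by a unique geodesic~$\gamma_q$, which is normal with initial covector depending smoothly on~$q$.
Fix a compact subset~$A$ of this set, close to~$p$ and with~$\sm(A)>0$.
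Set~$A_t\coloneqq\{\gamma_q(t):q\in A\}$.
By Definition~\ref{d:MCP}, $\sm(A_t)$ is bounded from below by a positive multiple of~$t^N$ as~$t\downarrow0$.

The minimal control~$v$ of~$\gamma_q$ is smooth, and~$v_j(0)=0$ for~$j>r$.
Set~$V\coloneqq\sum_jv_j(0)X_j$.
Since~$X_jy(p)=0$ for every~$j$, the first two derivatives of~$y\circ\gamma_q$ at~$t=0$ are~$Vy(p)$ and~$V^2y(p)$.
Both vanish, because the integral curve of~$V$ from~$p$ lies in~$S$.
Thus there is a constant~$C_A$ with~$A_t\subset\{|x|\leq C_At,\ |y|\leq C_At^3\}$ for small~$t$.
Comparing volumes gives~$N\geq r+3(n-r)$.

\smallskip

\ref{i:Sharp:2} The set~$\Sigma\coloneqq\{\rk<n\}$ is closed, and the structure is Riemannian on its complement.
If~$N<n+2$, then~$\Sigma$ is empty by~\ref{i:Sharp:1}.
If~$n=1$, it is empty by the bracket-generating condition.

Let~$n=2$, and suppose that~$\Sigma$ has a Lebesgue density point~$p$.
Some~$X_j$ does not vanish at~$p$, and we choose coordinates in which it is~$\partial_1$.
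The $\partial_2$-components of all the generating fields then vanish on~$\Sigma$ near~$p$.
They vanish to infinite order at~$p$, since a non-zero Taylor polynomial would keep them away from zero on a small open cone with vertex~$p$.
The same is then true of the $\partial_2$-components of all iterated brackets, which contradicts the bracket-generating condition.
Hence~$\sm(\Sigma)=0$.
\end{proof}

\begin{rem}
Theorem~\ref{t:Sharp} concerns sub-Riemannian manifolds only, and we make no claim on general non-branching $\MCP(K,N)$ spaces with~$N<5$.
Nor do our examples bear on constancy of the dimension in non-branching $\CD(K,N)$ spaces: that condition passes to tangent cones, and it fails in~$\Heis$ by~\cite{Jui09}.
\end{rem}

\end{document}
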